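\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reg}{^\times}
\newcommand{\Az}{\mathbb{A}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title[Rigidity of semigroup C*-algebras attached to number fields]
{On the rigidity of semigroup C*-algebras attached to number fields: an elementary proof}
\author{Claude}
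\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the zeta function and the class group of a number field are determined by the
C*-algebra of the $ax+b$-semigroup over its ring of integers, taken with its canonical commutative
subalgebra. Bruce and Li later showed that the field itself is determined. We give a short,
self-contained proof of both results which uses neither K-theory, nor groupoids, nor the theory of
Cartan subalgebras. The argument also covers the version for dynamical systems.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

This note is concerned with the main theorem of \cite{Li2}, which recovers arithmetic information
from semigroup C*-algebras of $ax+b$-semigroups.

These C*-algebras were introduced by Cuntz, Deninger and Laca \cite{CDL}. Their K-theory was
determined in \cite{CEL} and their primitive ideals in \cite{EL}. By combining the two, Li recovered
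the zeta function of the number field, given the number of its roots of unity \cite{Li1}; Bruce and
Li removed that proviso in \cite{BL1}. In \cite{Li2}, Li showed that if the canonical commutative
subalgebra is kept as part of the data, then one obtains the zeta function and also the class group,
with its group structure. Our aim is to prove this directly from the definitions.

To state the result, let $K$ be a number field with ring of integers $R$, Dedekind zeta function
$\zeta_K$ and class group $Cl_K$. Put $R\reg = R \setminus \{0\}$, and let $P = R \rtimes R\reg$ be
the set $R \times R\reg$ with the product $(b,a)(d,c) = (b+ad,ac)$. Each $p \in P$ defines an
isometry $V_p$ of $\ell^2 P$ by $V_p \delta_u = \delta_{pu}$. These isometries generate $C^*(P)$, and
$D(P) = C^*(P) \cap \ell^\infty(P)$ consists of the multiplication operators in $C^*(P)$. Let $L$ be a
second number field, with ring of integers $S$, and put $Q = S \rtimes S\reg$.

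\begin{theorem}\label{main}
Suppose that $\Phi \colon C^*(P) \to C^*(Q)$ is a $*$-isomorphism with $\Phi(D(P)) = D(Q)$. Then
$K \cong L$. In particular, $\zeta_K = \zeta_L$, and $Cl_K \cong Cl_L$ as groups.
\end{theorem}

The last sentence is \cite[Theorem~1.1]{Li2}. The proof given there relies on the K-theory and the
primitive ideals of $C^*(P)$, and computes a family of subquotients of $K_0$ by induction. The
stronger conclusion $K \cong L$ is due to Bruce and Li \cite{BL2}, whose work is the closest to ours.
They pass to the Cartan pair of the ring C*-algebra, and from there, by the theory of Kumjian and
Renault \cite{Kum,Ren}, to an \'etale groupoid over the integral adeles. Then they apply their
rigidity theorem for groupoids of algebraic actions.

What is new here is that this whole passage can be replaced by one observation: if $k$ is
sufficiently divisible, then every element of $C^*(P)$, multiplied on the right by $V_{(x,k)}$, is
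close to a linear combination of the $V_p$, with no adjoints (Lemma~\ref{approx}). Using it once for
$Q$ and once for $P$, we show in \S~\ref{sec:action} that $\Phi$ makes $P$ act on the set $S$ by
piecewise affine maps. In \S~\ref{sec:field} we read off an embedding of $K$ into $L$ from this
action. The idea of that last step is not ours. Restricting to a finite index subgroup of the
translations and then exploiting the relations of the semidirect product is the method of
\cite{BL2}, which builds on the rigidity of odometers proved by Cortez and Medynets \cite{CM}. We
give the few lines needed in our situation. None of the results cited above is used in our proofs.

There is a companion statement for dynamical systems. Let $\Az_{f,K}$ be the ring of finite adeles
and $\hat R$ the closure of $R$ in it. In $\Az_{f,K} \times \Az_{f,K}$, identify $(\bb,\ba)$ with
$(\bd,\bc)$ whenever $\ba \hat R = \bc \hat R$ and $\bb - \bd \in \ba \hat R$. On the quotient space
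$\Omega(K)$, the group $K \rtimes K\reg$ acts by $(b,a).[\bb,\ba] = [b + a\bb, a\ba]$. A continuous
orbit equivalence between actions $G \curvearrowright X$ and $H \curvearrowright X'$ of discrete
groups is a homeomorphism $\varphi \colon X \to X'$ such that
$\varphi(g.\omega) = c(g,\omega).\varphi(\omega)$ for some continuous map $c \colon G \times X \to H$,
and such that $\varphi^{-1}$ has the analogous property.

\begin{theorem}\label{dyn}
A continuous orbit equivalence between $K \rtimes K\reg \curvearrowright \Omega(K)$ and
$L \rtimes L\reg \curvearrowright \Omega(L)$ exists only if $K \cong L$. In particular, its existence
implies $\zeta_K = \zeta_L$ and $Cl_K \cong Cl_L$.
\end{theorem}

Again the last sentence is from \cite{Li2}, and the question of whether $K \cong L$, raised there,
was settled in \cite{BL2}. The proof in \S~\ref{sec:dyn} involves no C*-algebras.

\section{Piecewise affine actions from semigroup C*-algebras and their commutative subalgebras}
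\label{sec:action}

The letters $k$, $l$, $m$ always denote positive integers. The group $L \rtimes L\reg$, which
contains $Q$, acts on $L$ by $(b,a).y = b + ay$. We call its elements \emph{affine maps}, and we call
$a$ the \emph{slope} of $(b,a)$. Two different affine maps agree in at most one point.

Suppose that $P$ acts on an infinite set $Y \subseteq L$ by injective maps $y \mapsto p * y$. We say
that $p$ is \emph{affine on} an infinite set $X \subseteq Y$ if there is an affine map $h$ with
$p * y = h.y$ for all but finitely many $y \in X$. This $h$ is unique, and it does not change when $X$
is replaced by an infinite subset. For $x \in R$, put
\[
  Y_{x,k} = (x,k) * Y .
\]
These sets are infinite, and $Y_{x,l} \subseteq Y_{x,k}$ if $k \mid l$, because
$(x,l) = (x,k)(0,l/k)$.

\begin{definition}
The action is called \emph{admissible} if the following two conditions hold.
\begin{enumerate}
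\item[(A)] $Y_{b,k} \cap Y_{0,k} = \emptyset$ for all $k$ and all $b \in R \setminus kR$.
\item[(B)] For every $p \in P$ there is $k$ such that $p$ is affine on $Y_{x,k}$ for each $x \in R$.
\end{enumerate}
\end{definition}

All that we need from the C*-algebras is contained in the following statement.

\begin{proposition}\label{action}
Under the hypothesis of Theorem~\ref{main}, there is an admissible action of $P$ on $Y = S$.
\end{proposition}

The proof requires two lemmas. The first holds for every number field, so it applies to $Q$ as well
as to $P$. ``For sufficiently divisible $k$'' means for all multiples $k$ of some positive integer.

\begin{lemma}\label{approx}
Let $T \in C^*(P)$. For sufficiently divisible $k$ the following holds: for each $x \in R$ there are
scalars $\lambda_p$, almost all zero, such that
\[
  \Big\lVert T V_{(x,k)} - \sum_{p \in P} \lambda_p V_p \Big\rVert < \tfrac12 .
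\]
\end{lemma}

\begin{proof}
If $a$ divides $c$ in $R$, then
\begin{equation}\label{cancel}
  V_{(b,a)}^* V_{(d,c)} =
  \begin{cases}
    V_{((d-b)/a,\, c/a)} & \text{if } d - b \in aR, \\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
Indeed, in the first case $(d,c) = (b,a)((d-b)/a, c/a)$. In the second, the elements of $(b,a)P$ and
of $(d,c)P$ have their first coordinates in the disjoint cosets $b + aR$ and $d + aR$.

Now let $W$ be a word in the $V_{(b,a)}$ and their adjoints. Suppose that $k$ is divisible in $R$ by
the product of the $a$'s occurring in the starred letters of $W$. This holds for sufficiently
divisible $k$, as every element of $R\reg$ divides a positive integer. Multiplying out $W V_{(x,k)}$
from right to left by means of \eqref{cancel}, we obtain either $0$ or some $V_p$. It remains to
approximate $T$, with error less than $\frac12$, by a linear combination of words.
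\end{proof}

\begin{corollary}\label{projection}
Let $e \in D(P)$ be a projection. For sufficiently divisible $k$, we have
$e V_{(x,k)} \in \{0, V_{(x,k)}\}$ for each $x \in R$.
\end{corollary}

\begin{proof}
View $e$ as a function $P \to \{0,1\}$, apply Lemma~\ref{approx} to $T = e$, and put $r = (x,k)$. For
$u \in P$, the equation $pu = ru$ forces $p = r$. So the coefficient of $\delta_{ru}$ in
$(e V_r - \sum_p \lambda_p V_p) \delta_u$ is $e(ru) - \lambda_r$, and
$\abs{e(ru) - \lambda_r} < \frac12$. Hence $e(ru)$ does not depend on $u$.
\end{proof}

For $q \in Q$, define an isometry $v_q$ of $\ell^2 S$ by $v_q \delta_y = \delta_{q.y}$. The $v_q$
generate the ring C*-algebra of Cuntz and Li \cite{CL}, and the next lemma is well known
(see \cite{CDL}). We include the usual F{\o}lner argument.

\begin{lemma}\label{rep}
There is a $*$-homomorphism $\pi \colon C^*(Q) \to \cL(\ell^2 S)$ with $\pi(V_q) = v_q$ for all
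$q \in Q$.
\end{lemma}

\begin{proof}
On $\ell^2 Q = \ell^2 S \otimes \ell^2 S\reg$ we have $V_{(b,a)} = v_{(b,a)} \otimes w_a$, where
$w_a \delta_c = \delta_{ac}$. Enumerate $S\reg = \{a_1, a_2, \dotsc\}$. Let $\mu_n$ be the
distribution of $a_1^{j_1} \dotsm a_n^{j_n}$ when $(j_1, \dotsc, j_n)$ is uniform in
$\{1, \dotsc, n\}^n$. The unit vectors $\eta_n = \sqrt{\mu_n}$ satisfy
\[
  \norm{w_{a_i}^* \eta_n - \eta_n}_2^2 \leq \norm{w_{a_i} \eta_n - \eta_n}_2^2
  \leq \norm{w_{a_i} \mu_n - \mu_n}_1 \leq 2/n \qquad (i \leq n).
\]
Hence, if $T$ is a $*$-polynomial in the $V_q$ and $t$ is the same $*$-polynomial in the $v_q$, then
$\norm{T(\xi \otimes \eta_n) - t\xi \otimes \eta_n} \to 0$ for all $\xi \in \ell^2 S$. This gives
$\norm{t} \leq \norm{T}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{action}]
Put $\rho = \pi \circ \Phi$, a unital representation of $C^*(P)$ on $\ell^2 S$. For $y \in S$, the
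projection $e_{y,m} = \Phi^{-1}(V_{(y,m)} V_{(y,m)}^*)$ lies in $D(P)$, and $\rho(e_{y,m})$ is
multiplication by the characteristic function $1_{y+mS}$. These functions separate the points of $S$,
and $\rho(D(P))$ commutes with them. So $\rho(D(P))$ consists of diagonal operators.

\emph{The action.} Let $p \in P$ and $y \in S$. As $V_p e_{y,m} V_p^* \in D(P)$, the operator
$\rho(V_p) 1_{y+mS} \rho(V_p)^*$ is diagonal. For $m = n!$ and $n \to \infty$, it converges strongly
to the rank one projection onto $\rho(V_p) \delta_y$, which is therefore diagonal too. Thus there is a
unique point $p * y \in S$ with
\[
  \rho(V_p) \delta_y = \theta \, \delta_{p * y} \quad \text{for a scalar $\theta$ of modulus $1$.}
\]
Since $p \mapsto \rho(V_p)$ is a representation by isometries, this defines an action of $P$ on
$Y = S$ by injective maps. Condition (A) holds because $V_{(0,k)}^* V_{(b,k)} = 0$ for $b \notin kR$,
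by \eqref{cancel}. For (B), fix $p \in P$.

\emph{There is $m$ such that $p$ is affine on every coset of $mS$.} Take $m$ from Lemma~\ref{approx},
applied to $\Phi(V_p) \in C^*(Q)$, and let $y \in S$. Applying $\pi$, we find a finite set
$F \subseteq Q$ and scalars $\lambda_q$ with
$\norm{\rho(V_p) v_{(y,m)} - \sum_{q \in F} \lambda_q v_q} < \frac12$. Evaluation at $\delta_z$, for
$z \in S$, yields
\[
  \Big\lVert \theta_z \, \delta_{p * (y+mz)} - \sum_{q \in F} \lambda_q \delta_{q.z} \Big\rVert
  < \tfrac12 , \qquad \abs{\theta_z} = 1 .
\]
For all but finitely many $z$, the points $q.z$ ($q \in F$) are pairwise distinct. For such $z$, the
inequality shows that exactly one $q \in F$ has $\abs{\lambda_q} > \frac12$, and that
$p * (y+mz) = q.z$ for this $q$. As the $\lambda_q$ do not depend on $z$, neither does $q$. So $p$ is
affine on $y + mS$, where it is given by $q (y,m)^{-1}$.

\emph{There is $k$ such that every $Y_{x,k}$ lies in one coset of $mS$.} Let $y$ run through
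representatives for the finite group $S/mS$, and choose $k$ such that Corollary~\ref{projection} holds
for all the $e_{y,m}$. Applying $\rho$, we see that $1_{y+mS} \, \rho(V_{(x,k)})$ is $0$ or
$\rho(V_{(x,k)})$. In other words, $Y_{x,k}$ is either disjoint from $y + mS$ or contained in it.

The last two statements together give (B).
\end{proof}

\section{Reconstruction of the number field}
\label{sec:field}

The rest of the proof is algebraic. As explained in the introduction, it follows the method of
\cite{BL2}.

\begin{lemma}\label{embedding}
If $P$ has an admissible action on an infinite subset $Y$ of $L$, then $K$ embeds into $L$.
\end{lemma}

\begin{proof}
Because $P$ acts by injective maps, affine pieces can be composed: if $p$ is given by $h$ on $X$, and
$p'$ is given by $h'$ on a set containing $p * X$, then $p'p$ is given by $h'h$ on $X$ (each time up
to finitely many points). Note also that $k$ in (B) may be replaced by any of its multiples. Write
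$t_b = (b,1)$ and $s_a = (0,a)$, so that $s_a t_b = t_{ab} s_a$. We have
$t_b * Y_{x,l} = Y_{x+b,l}$. Moreover, $Y_{0,l} = s_l * Y$ is mapped into itself by every $s_a$, and by
$t_b$ for $b \in lR$.

Let $b_1, \dotsc, b_n$ be a $\Zz$-basis of $R$, and choose one $k$ for which (B) holds for all the
$t_{\pm b_i}$. The set of $b \in R$ such that $t_b$ is affine on every $Y_{x,k}$ is closed under
addition, so it is all of $R$. For $b \in kR$, let $\beta(b)$ be the affine map giving $t_b$ on
$Y_{0,k}$. As these $t_b$ preserve $Y_{0,k}$, the map $\beta \colon kR \to L \rtimes L\reg$ is a group
homomorphism. It is injective: given $b \neq 0$, take a multiple $l$ of $k$ with $b \notin lR$; then
$t_b$ fixes no point of the infinite set $Y_{0,l} \subseteq Y_{0,k}$, by (A).

For $a \in R\reg$, choose a multiple $l_a$ of $k$ such that $s_a$ is affine on $Y_{0,l_a}$, given there
by $h_a$. On this set, the relation $s_a t_b = t_{ab} s_a$ becomes
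\begin{equation}\label{conj}
  h_a \, \beta(b) \, h_a^{-1} = \beta(ab) \qquad (b \in l_a R).
\end{equation}
Taking $a = 2$, we see that for $b \in l_2 R$ the maps $\beta(b)$ and $\beta(b)^2$ have the same slope,
which must then be $1$. So for every $b \in R$, the map $\beta(l_2 b)$ is the translation by some
$\gamma(b) \in L$, and $\gamma \colon R \to L$ is additive and injective.

Let $\tau(a)$ be the slope of $h_a$. Conjugation by $h_a$ multiplies translations by $\tau(a)$. So
\eqref{conj}, with $l_2 l_a b$ in place of $b$, says that $\tau(a) \gamma(l_a b) = \gamma(l_a a b)$.
Dividing by the integer $l_a$, we get
\[
  \tau(a) \gamma(b) = \gamma(ab) \qquad (a \in R\reg, \ b \in R).
\]
The case $b = 1$ gives $\tau(a) = \gamma(a)/\gamma(1)$. Therefore $\gamma/\gamma(1) \colon R \to L$ is
multiplicative as well as additive, unital and injective. It extends to an embedding $K \to L$.
\end{proof}

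\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{action} and Lemma~\ref{embedding}, $K$ embeds into $L$. The same argument for
$\Phi^{-1}$ shows that $L$ embeds into $K$. Hence $[K:\Qz] = [L:\Qz]$, and the embeddings are
isomorphisms. Isomorphic number fields have the same zeta function and isomorphic class groups.
\end{proof}

\begin{remark}
In contrast with \cite{Li2} and \cite{BL2}, we never need to know the spectrum of $D(P)$, the ideals
of $C^*(P)$, or that $D(P)$ is a Cartan subalgebra. The proof of Proposition~\ref{action} is in the
spirit of \cite{Kum,Ren}, where normalizers of a commutative subalgebra give rise to partial
homeomorphisms of its spectrum. On $\ell^2 S$ these become maps of the set $S$, and the role of
topological freeness is taken by the fact that two different affine maps agree in at most one point.
On the other hand, \cite{BL2} treats many algebraic actions which we do not consider.
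\end{remark}

\section{The corresponding result for dynamical systems}
\label{sec:dyn}

A continuous orbit equivalence also produces an admissible action, so that Lemma~\ref{embedding}
applies once more.

\begin{proof}[Proof of Theorem~\ref{dyn}]
Let $\varphi \colon \Omega(K) \to \Omega(L)$ be a continuous orbit equivalence, with
$\varphi(g.\omega) = c(g,\omega).\varphi(\omega)$. We regard $L$ as an invariant subset of $\Omega(L)$
through the injective equivariant map $y \mapsto [y,0]$. Then $\varphi^{-1}(L)$ is non-empty and
invariant under $K \rtimes K\reg$. Let $\Omega(R)$ be the image of $\hat R \times \hat R$ in
$\Omega(K)$. It is invariant under $P$, and each point of $\Omega(K)$ is moved into it by some $(0,k)$.
Hence $Y = L \cap \varphi(\Omega(R))$ is non-empty, and $P$ acts on $Y$ by the injective maps
$p * \varphi(\omega) = \varphi(p.\omega)$.

The set $\varphi^{-1}(Y_{x,k})$ lies in the image of $(x + k\hat R) \times k \hat R$ in $\Omega(K)$. If
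the images for $x = b$ and $x = 0$ meet, then $b \in R \cap k \hat R = kR$. This proves (A). It also
shows that $Y$ is infinite, since $(0,2)$ maps $Y$ injectively onto a proper subset.

For $p \in P$, the function $(\bb,\ba) \mapsto c(p,[\bb,\ba])$ is locally constant on the compact group
$\hat R \times \hat R$, in which the open subgroups $k\hat R \times k \hat R$ form a neighbourhood basis
of $0$. So it is constant on each coset of $k \hat R \times k \hat R$, for some $k$. Thus $p$ acts on
each $Y_{x,k}$ by a single element of $L \rtimes L\reg$, which is (B).

By Lemma~\ref{embedding}, $K$ embeds into $L$. By symmetry $L$ embeds into $K$, and so $K \cong L$.
\end{proof}

\end{document}
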